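# Landau damping in space for the nonlinear Vlasov–Poisson system with a Maxwellian background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-periodic solutions of the Vlasov–Poisson system on a half-line, with a Maxwellian plasma at infinity. For the linearized system, L. Landau found in 1946 that a field of frequency $\omega$ decays with distance like $\exp(-\frac34(\omega x)^{2/3})$. We prove that this law is realized by smooth solutions of the nonlinear system. The incoming particles are Maxwellian, and the outgoing ones carry a prescribed modulation, which need not be small. The main difficulty comes from arbitrarily slow particles, whose motion is not close to free streaming. We show that at large distances they feel the averaged force $-\frac{3}{2x}\langle E^2\rangle$. Its sign prevents any particle arriving from infinity from being sent back.

## 1. Introduction

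We consider collisionless electrons moving in one dimension over a fixed uniform ion background. With the plasma frequency and the thermal speed normalized to one, their distribution $f(t,x,v)$ and the force $E(t,x)$ satisfy

$$
\partial_t f+v\partial_xf+E\partial_vf=0,\qquad \partial_xE=\int_{\mathbb R}f\,dv-1. \tag{1.1}
$$

The position ranges over a half-line $x\ge X$, and time is periodic, $t\in\mathbb T:=\mathbb R/(2\pi/\omega)\mathbb Z$. The reference state is the Maxwellian $\mu(v)=(2\pi)^{-1/2}e^{-v^2/2}$.

The paper of L. Landau [13] treats two linear problems. The first is the decay in time of an initial perturbation, and its nonlinear theory is well developed. E. Caglioti and C. Maffei [4], and then H. J. Hwang and J. J. L. Velázquez [11], constructed damped solutions from data at $t=+\infty$. C. Mouhot and C. Villani [15] solved the Cauchy problem, and J. Bedrossian, N. Masmoudi and C. Mouhot [1] extended their result to larger Gevrey classes. For wave operators in Gevrey classes, see [2, 12].

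The second problem is the decay in space of a field maintained at a fixed frequency. This is the form in which J. H. Malmberg and C. B. Wharton [14] observed the damping. Landau showed that for a Maxwellian the far field does not decay exponentially. Up to a power of $x$, its size is

$$
W(x):=\exp\Big(-\tfrac34(\omega x)^{2/3}\Big).
$$

R. W. Gould [7] studied excitation by grids, and J. L. Hirshfield and J. H. Jacob [10] examined the role of free streaming. Nonlinear echoes in space were predicted in [8].

Much less has been proved about the second problem. M. Bostan and F. Poupaud [3] constructed time-periodic weak solutions in bounded domains. Y. Guo [9] showed that slow particles can create singularities at a boundary. To our knowledge, it was not known whether (1.1) has any solution that obeys Landau's law.

One might try to exchange the roles of $t$ and $x$, but this requires dividing by $v$, and the Maxwellian is largest at $v=0$. However small the field is, it can turn around the particles with $|v|\lesssim|E|$. A particle that comes from infinity and returns there links the incoming and outgoing states, so data at infinity could be incompatible. Whether this happens is decided by terms of size $W^2$, and the two largest of these cancel.

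Our aim is to construct solutions that obey Landau's law and have prescribed data at $x=+\infty$.

### 1.1. Notation

For a function of $t\in\mathbb T$ we write $h=\sum_n\hat h_ne^{-in\omega t}$, $\langle h\rangle=\hat h_0$ and $\tilde h=h-\langle h\rangle$. If $\langle h\rangle=0$, then $\partial_t^{-1}h$ is its primitive of mean zero. We set

$$
\rho(f)=\int f\,dv,\qquad j(f)=\int vf\,dv,\qquad \mathcal T=\partial_t+v\partial_x .
$$

We also use

$$
z=z(x)=e^{-i\pi/6}(\omega x)^{1/3},\qquad\text{so that}\quad z^3=-i\omega x,\quad |e^{-3z^2/2}|=W .
$$

The amplitude $\varepsilon$ and the endpoint $X$ always satisfy

$$
X\ge1,\qquad 0<\varepsilon\le\min(1,\varepsilon_0X), \tag{1.2}
$$

with $\varepsilon_0$ small. Put $X_0=X-\frac12$ and $w=\varepsilon W$.

We write $A\lesssim B$ for $A\le CB$, and $A\preceq B$ for $A\le Cx^CB$. Constants do not depend on $\varepsilon$ or $X$ unless we say so. By (1.2), $x^Cw^\theta\lesssim\varepsilon_0^\theta$ on $x\geq X_0$, for all $C,\theta>0$. Hence any quantity that is $\preceq w^\theta$ is small.

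A smooth function on $x\ge X_0$ belongs to $\mathcal O^m$ if, for every multi-index $\alpha$,

$$
|\partial^\alpha_{t,x,v}h|\le C_\alpha\, x^{C_\alpha}(1+|v|)^{C_\alpha}w^m .
$$

It is *negligible* in $\mathcal O^m$ if these bounds hold with every negative power of $x$. For a function of $(t,x)$ in $\mathcal O^m$, interpolation on unit intervals shows that it suffices to check this for $\alpha=0$.

### 1.2. Main result

The outgoing modulation is a real function $a(\tau,v)$ on $\mathbb T\times\mathbb R$ with the following properties.

- **(H1)** $a$ is smooth with bounded derivatives, $|a|\le1$, $\langle a\rangle=0$, and $a=0$ for $v\le0$.
- **(H2)** There are $\theta_0\in(0,\pi/6)$ and $v_0>0$ such that each $\hat a_n$, $n\ge1$, extends continuously to
$$\mathcal S=\{-\theta_0\le\arg v\le0\}\cup\{-\pi/6\le\arg v\le0,\ |v|\ge v_0\}.$$
The extension is holomorphic in the interior, and $|\hat a_n(v)|\le C_Nn^{-N}\min(1,|v|^N)$ on $\mathcal S$ for all $N$.
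- **(H3)** For some $p\ge0$ and $a_*\ne0$, we have $v^p\hat a_1(v)\to a_*$ as $v\to\infty$ in $\mathcal S$.

An example is $a=e^{-1/v}\cos\omega\tau$ for $v>0$. Define the freely streaming state

$$
f_0=\mu+\varepsilon g,\qquad g(t,x,v)=\mu(v)\,a(t-x/v,v).
$$

Let $E_{\rm lin}$ be the field that $g$ produces in the linearized theory, given by (2.7) below.

**Theorem 1.1.** *Let $\omega>0$ with $1/\omega\notin\mathbb N$, and let $a$ satisfy (H1)–(H3). There is $\varepsilon_0>0$ such that, whenever (1.2) holds, system (1.1) has a $C^\infty$ solution on $\mathbb T\times[X,\infty)\times\mathbb R$ with $f\ge0$ and*

$$
|f-\mu-\varepsilon g|\le C\varepsilon x^CW\,e^{-v^2/8},\qquad |E-\varepsilon E_{\rm lin}|\le C_N\,\varepsilon^2x^{-N}W\quad\text{for all }N. \tag{1.3}
$$

*As $x\to\infty$, uniformly in $t$,*

$$
E(t,x)=2\varepsilon\,\mathrm{Re}\Big[(c_*+o(1))\,z^{1-p}\,e^{-\frac32z^2-i\omega t}\Big],\qquad c_*=\frac{\omega\,a_*}{i\sqrt3\,(\omega^2-1)}, \tag{1.4}
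$$

*and the static part of the field satisfies*

$$
\langle E\rangle\sim-\tfrac12\,\omega^{-4/3}x^{-1/3}\langle E^2\rangle . \tag{1.5}
$$

**Remarks and novelty.**

**Remark 1.2.** Condition (1.2) covers two regimes. For $X=1$ and small $\varepsilon$, the linear wave approximates a nonlinear one uniformly on a fixed half-line. For large $X$, one may take $\varepsilon=1$, so the final state is not small. No relation between $\omega$ and the plasma frequency is needed, except that no harmonic coincides with it.

**Remark 1.3.** As in [4], the data are prescribed at infinity. The solution solves an inflow problem at $x=X$ with smooth time-periodic data, but those data are an output of the construction. We do not treat the specular reflection condition used by Landau. We also do not claim uniqueness, since the particles that leave the wall and fall back to it are not seen from infinity.

**Remark 1.4.** Landau's solution contains, in addition, a spatially uniform oscillating field. This can be added exactly. For smooth periodic $s(t)$, the pair $f(t,x-s,v-\dot s)$, $E(t,x-s)+\ddot s$ again solves (1.1), on a shifted half-line.

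The main new point is Proposition 3.3. A slow particle feels the static field $\langle E\rangle$ and the ponderomotive force of A. V. Gaponov and M. A. Miller [6]. Debye screening makes these two forces cancel at leading order. We compute what remains, which is smaller by a factor $x^{-2/3}$, and find that it points towards the wall for every $\omega$. Consequently each characteristic has a single outermost end, and the Vlasov equation can be integrated from that end.

Section 2 inverts the linear equation for the oscillating field. Section 3 builds an approximate solution and determines the averaged force. Section 4 estimates the characteristics and the distribution function. Section 5 corrects the approximate solution and proves that the result is smooth.

## 2. A priori estimates on the oscillating field

For $v\ne0$, the solution of $\mathcal Th=S$ that decays as $x\to\infty$ is

$$
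\mathcal T^{-1}S=-\frac1v\int_0^\infty S(t+s/v,\,x+s,\,v)\,ds. \tag{2.1}
$$

The linear response of $f_0$ to a field $E$ is

$$
\Lambda E=-\mathcal T^{-1}(E\,\partial_vf_0)=\int_0^\infty \big(E\,v^{-1}\partial_vf_0\big)(t+s/v,\,x+s,\,v)\,ds. \tag{2.2}
$$

The factor $v^{-1}\partial_vf_0$ is smooth and belongs to $\mu\mathcal O^0$. We split $\Lambda=\Lambda_\mu+\varepsilon\Lambda_g$ according to the two terms of $f_0$.

We replace Poisson's equation by the pair

$$
\partial_tE+\tilde j(f)=0,\qquad \partial_x\langle E\rangle=\langle\rho(f)\rangle-1. \tag{2.3}
$$

If $f$ solves the Vlasov equation, then $\partial_t\rho+\partial_xj=0$, and (2.3) implies $\partial_xE=\rho-1$.

On fields of mean zero we define

$$
\mathcal KE=\partial_t^{-1}\tilde j(\Lambda_\mu E),\qquad \mathcal BE=\partial_t^{-1}\tilde j(\Lambda_gE).
$$

We begin with the source term.

**Lemma 2.1.** *For $q\in\mathbb Z$ let $M^q=\int v^qg\,dv$. This function has mean zero and is bounded, with all its derivatives, on $\mathbb T\times\mathbb R$. For $x\ge\frac12$ and $n\ge2$ we have $|\hat M^q_n|\le C_Nn^{-N}W^{3/2}$. Moreover,*

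$$
\hat M_1^q(x)\sim\frac{a_*}{\sqrt3}\,z^{q-p}e^{-3z^2/2}\qquad(x\to\infty). \tag{2.4}
$$

*Proof.* The first claim follows from (H1), which makes $a$ vanish to infinite order at $v=0$. We have

$$
\hat M_n^q=\int_0^\infty v^q\mu\,\hat a_n\,e^{in\omega x/v}dv .
$$

Deform the path into three pieces: the segment $\arg v=-\theta_0$, $|v|\le v_0$; an arc of radius $v_0$; and the ray $\arg v=-\pi/6$. The first two contribute $O(n^{-N}e^{-cnx})$.

For $n=1$, put $v=zs$ on the ray. The exponent becomes $-z^2(s^2/2+1/s)$, with $\mathrm{Re}\,z^2=|z|^2/2$. The function $s^2/2+1/s$ has its minimum $3/2$ at $s=1$, where its second derivative is $3$. Laplace's method and (H3) give (2.4).

For $n\ge2$ the same argument applies with $nx$ in place of $x$. It remains to note that $W(nx)=W(x)^{n^{2/3}}$ and $2^{2/3}>3/2$. ∎

### 2.1. Invertibility of the linear term

Put $\Omega=|n|\omega$. By (2.2),

$$
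\widehat{(\mathcal KE)}_n(x)=\int_0^\infty K_n(s)\hat E_n(x+s)\,ds,\qquad K_n(s)=-\frac1\Omega\int v\mu(v)\sin\frac{\Omega s}{v}\,dv .
$$

Integration by parts in $v$ gives $|K_n(s)|\le C_N\Omega^{-1}(1+\Omega s)^{-N}$. In particular $\|K_n\|_{L^1}\lesssim n^{-2}$.

This is a backward Volterra operator, and we invert it by a two-sided transform, as is done for the temporal problem in [2]. Here the inverse need not be one-sided. The symbol is

$$
D_n(k)=1+\int_0^\infty K_n(s)e^{iks}ds=1-\int\frac{v^2\mu(v)}{\Omega^2-k^2v^2}\,dv,\qquad \mathrm{Im}\,k>0. \tag{2.5}
$$

**Lemma 2.2.** *For $n\neq0$ there is $G_n\in L^1(\mathbb R)$ such that $1/D_n(k)=1+\int G_n(s)e^{iks}ds$ for real $k$. For some $c>0$,*

$$
\int_0^\infty|G_n|\,ds+\int_{-\infty}^0e^{c|s|}|G_n|\,ds\lesssim n^{-2}. \tag{2.6}
$$

*Proof.* For large $|n|$ the Neumann series gives the result, with $G_n=0$ on $s<0$.

For each remaining $n$, the function $D_n$ is continuous on the closed upper half-plane and tends to $1$ at infinity. We have $D_n(0)=1-\Omega^{-2}\ne0$. For real $k\ne0$, the Plemelj formula gives

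$$
|\mathrm{Im}\,D_n(k)|=\pi\Omega|k|^{-3}\mu(\Omega/k)>0 .
$$

Wiener's lemma therefore provides $G_n\in L^1$. Also, $D_n$ has only finitely many zeros in the upper half-plane. After subtracting the principal parts at these zeros, $1/D_n-1$ is bounded and holomorphic there, so it is the transform of a function supported in $s\ge0$. The principal parts are transforms of exponentially decaying functions on $s<0$. ∎

The linear field is the bounded solution on $\mathbb T\times\mathbb R$, of mean zero, of $(I+\mathcal K)E_{\rm lin}=-\partial_t^{-1}M^1$. That is,

$$
\widehat{(E_{\rm lin})}_n(x)=\frac1{in\omega}\Big(\hat M_n^1(x)+\int G_n(s)\hat M_n^1(x+s)\,ds\Big). \tag{2.7}
$$

Its harmonics with $|n|\ge2$ are $O(|n|^{-N}W^{3/2})$ on $x\ge\frac12$. We denote the first harmonic by $\mathcal E$.

We have $\partial_x^l\hat M_1^1=(i\omega)^l\hat M_1^{1-l}$. By (2.4), each of these functions $h$ satisfies $h(x+s)/h(x)\to1$ as $x\to\infty$. For large $x$, this ratio is bounded by $C$ when $s\ge0$, and by $Ce^{c|s|}$ when $s<0$. Dominated convergence gives, for every $l\ge0$,

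$$
\mathcal E\sim\frac{\hat M_1^1}{i\omega(1-\omega^{-2})}\sim c_*z^{1-p}e^{-3z^2/2},\qquad \mathcal E^{(l)}\sim(i\kappa)^l\mathcal E,\qquad \kappa:=\frac\omega z. \tag{2.8}
$$

### 2.2. Estimates on the echo term

We work on a half-line $[Y,\infty)$, $Y\ge\frac12$, with weights $\sigma=x^NW^s$, where $N\in\mathbb R$ and $s\ge\frac12$. They satisfy

$$
y\sigma(y)\lesssim x\sigma(x)e^{-c(y^{2/3}-x^{2/3})},\qquad \sigma(x)\le C_\theta e^{\theta(y-x)}\sigma(y)\qquad(y\ge x,\ \theta>0). \tag{2.9}
$$

For continuous $E$ of mean zero, set

$$
[E](x)=\sup_t|E(t,x)|+\sup_n|n\hat E_n(x)|,\qquad \|E\|_\sigma=\sup_{x\ge Y}[E]/\sigma .
$$

**Lemma 2.3.** *We have $[\mathcal BE](x)\lesssim x^{-1/3}\sigma(x)\|E\|_\sigma$. If $E$ has only the harmonics $\pm1$, then for all $q\in\mathbb Z$ and $L$,*

$$
[\mathcal BE]+\Big|\int v^q\Lambda_gE\,dv\Big|\le C_{q,L}\,x^{-L}\sigma\,\|E\|_\sigma .
$$

*Proof.* Let $m_n(x)$ be the $n$-th Fourier coefficient of $\int v^q\Lambda_gE\,dv$. In (2.2), the interaction of $\hat E_\ell(y)$ with $\hat a_{n-\ell}$ has phase $e^{i\omega(nx-\ell y)/v}$. Its amplitude grows at most linearly in $y$, vanishes to infinite order at $v=0$, and has Gaussian decay. Integration by parts in $v$ gives

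$$
|m_n(x)|\le C_L\sum_{\ell\ne0,n}|n-\ell|^{-L}\int_x^\infty\frac{y\,|\hat E_\ell(y)|}{(1+|nx-\ell y|)^{L+1}}\,dy .
$$

Where $|\ell|(y-x)\le x/2$, we have $|nx-\ell y|\ge x/2$, since $n\ne\ell$. Elsewhere $y^{2/3}-x^{2/3}\ge cx^{2/3}/|\ell|$. The integration in $y$ gains a factor $1/|\ell|$, and $|\hat E_\ell|\le\sigma\|E\|_\sigma/|\ell|$. By (2.9),

$$
|m_n(x)|\le C_L\,x\sigma(x)\|E\|_\sigma\sum_{\ell\ne0,n}\frac{x^{-L}+e^{-cx^{2/3}/|\ell|}}{|n-\ell|^L\,\ell^2}. \tag{2.10}
$$

If only $\ell=\pm1$ occur, this gives the second claim.

In general, take $q=1$. Then $[\mathcal BE]\lesssim\sup_n|m_n|+\sum_{n\ne0}|m_n|/|n|$. For $n\neq0,\ell$ we have $1/|n|\le 2|n-\ell|/|\ell|$. The first claim now follows from

$$
\sup_{\ell\ge1}\ell^{-2}e^{-cx^{2/3}/\ell}+\sum_{\ell\ge1}\ell^{-3}e^{-cx^{2/3}/\ell}\lesssim x^{-4/3}. \qquad∎
$$

**Proposition 2.4.** *Let $Y\in\{X_0,X\}$ and let $\varepsilon_0$ be small.*

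*(i) The operator $I+\mathcal K+\varepsilon\mathcal B$ on $[Y,\infty)$ has a right inverse $\mathcal Q$ that is bounded in every norm $\|\cdot\|_\sigma$ with $s\ge1$.*

*(ii) Let $Y=X_0$ and $m\ge1$. If $E$ is continuous and of mean zero, $|E|\preceq w^m$, and $S:=\partial_tE+\tilde j(\Lambda E)$ belongs to $\mathcal O^m$, then $E\in\mathcal O^m$.*

*Proof.* (i) Extend functions by zero to $x<Y$, apply the multipliers $1/D_n$, and restrict to $x\ge Y$. Call the resulting operator $\mathcal G$. Since $\mathcal K$ only uses values to the right, $(I+\mathcal K)\mathcal G=I$. By (2.6) and (2.9), $\mathcal G$ is bounded for each weight.

For the weight $W^{1/2}$, the norm of $\varepsilon\mathcal{BG}$ is $\lesssim\varepsilon Y^{-1/3}\lesssim\varepsilon_0^{1/3}$. We can therefore set $\mathcal Q=\mathcal G(I+\varepsilon\mathcal{BG})^{-1}$.

Now let $s\geq1$ and $h=S-\varepsilon\mathcal{BG}h$, with $\|S\|_\sigma\le1$. The weights $\sigma_\delta=\sigma+\delta W^{1/2}$ satisfy (2.9) uniformly in $\delta>0$. Thus

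$$
[h]\le\sigma+C_\sigma x^{-1/3}\sigma_\delta\|h\|_{\sigma_\delta}.
$$

Where $C_\sigma x^{-1/3}\le\frac12$, we absorb the last term. On the remaining bounded interval we use the estimate for the weight $W^{1/2}$. This bounds $\|h\|_{\sigma_\delta}$ independently of $\delta$, and we let $\delta\to0$.

(ii) Since $\partial_t\rho(\Lambda E)+\partial_xj(\Lambda E)=0$, we have

$$
\partial_tE=S-\tilde j(\Lambda E),\qquad \partial_xE=\partial_t^{-1}\partial_xS+\tilde\rho(\Lambda E).
$$

Derivatives in $(t,x)$ pass under the integral in (2.2). Hence bounds on $l$ derivatives of $E$ give bounds on $l+1$ derivatives, at the cost of a power of $x$. ∎

## 3. The approximate solution and the averaged force

### 3.1. Formal solutions of the Vlasov equation

The factor $1/v$ in (2.1) could make a perturbation series singular at $v=0$. The Hamiltonian structure prevents this. We show it with Lie transforms, for which see [5].

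**Lemma 3.1.** *Let $S\in\mathcal O^m$, $m\geq1$. If $S$ vanishes for $v\le0$, or if $\langle S\rangle=0$, then $\mathcal T^{-1}S\in\mathcal O^m$. In either case negligibility is preserved.*

*Proof.* In the first case, Taylor's formula gives $v^{-N}S\in\mathcal O^m$ for all $N$, so (2.1) can be differentiated freely. In the second case,

$$
\mathcal T^{-1}S=\sum_{l<N}(-v)^l\partial_t^{-l-1}\partial_x^lS+(-v)^N\mathcal T^{-1}\partial_t^{-N}\partial_x^NS. \tag{3.1}
$$

Each $v$-derivative of (2.1) costs at most a factor $v^{-2}$ and a power of $x$. The last term is thus $C^l$, with the required bounds, when $N>2l+1$. ∎

**Lemma 3.2.** *For any fields $E_m\in\mathcal O^m$, $m\ge1$, the recursion*

$$
\mathcal Tf_m=-\sum_{l=1}^mE_l\,\partial_vf_{m-l} \tag{3.2}
$$

*has a unique solution with $f_m\in\mu\mathcal O^m$.*

*Proof.* Uniqueness follows from (2.1). The recursion is linear in $f_0$. The part generated by $g$ vanishes for $v\le0$ at every step, so Lemma 3.1 applies to it.

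For the part generated by $\mu$, use formal series in a parameter $\delta$ whose $m$-th coefficient lies in $\mathcal O^m$. Let $\{h,H\}=h_xH_v-h_vH_x$ and $L_H=\mathcal T+\{\cdot,H\}$. We need an element of the kernel of $L_H$ with leading term $\mu$, where $H=\sum\delta^m\int_x^\infty E_m\,dy$.

Let $Z=\{\cdot,\delta^m\chi\}$ with $\chi\in\mathcal O^m$. The operator $\mathcal T$ is a derivation of the bracket. With the Jacobi identity, this gives $e^{-Z}L_He^Z=L_{H'}$, where $H'$ is a series of the same type and

$$
H'=H+\delta^m\mathcal T\chi+O(\delta^{m+1}).
$$

By Lemma 3.1, we can choose $\chi$ to remove the oscillating part of the $m$-th coefficient. Doing so for $m=1,2,\dots$ conjugates $L_H$ to $L_{H_\infty}$, with $H_\infty$ independent of $t$.

The series $\mu e^{-H_\infty}$ lies in the kernel of $L_{H_\infty}$. Undoing the conjugations gives the desired series, with $m$-th coefficient in $\mu\mathcal O^m$. ∎

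We write $f_m=\Lambda E_m+q_m$. The function $q_m\in\mu\mathcal O^m$ depends only on $E_1,\dots,E_{m-1}$, and $q_1=0$. Averaging (2.2) in time gives

$$
\langle\rho(\Lambda E)\rangle=-\int_x^\infty\langle E\rangle\,dy+\varepsilon\,\mathcal CE,\qquad \mathcal CE:=\int_x^\infty\langle E\,M^{-2}\rangle\,dy. \tag{3.3}
$$

By Lemma 2.1, $\varepsilon\mathcal C$ gains a factor $w$, up to powers of $x$.

At first order we take

$$
E_1=\varepsilon E_{\rm lin}-\varepsilon^2\mathcal Q\mathcal BE_{\rm lin}.
$$

Then $\langle E_1\rangle=0$ and $\partial_tE_1+\tilde j(f_0+f_1)=0$. We apply Lemma 2.3 separately to the harmonics $\pm1$ of $E_{\rm lin}$ and to the rest. Together with Proposition 2.4, this gives

$$
E_1\in\mathcal O^1,\qquad |E_1-\varepsilon E_{\rm lin}|\le C_N\varepsilon^2x^{-N}W. \tag{3.4}
$$

In particular, $E_1-2\varepsilon\,\mathrm{Re}(\mathcal Ee^{-i\omega t})$ is negligible in $\mathcal O^1$.

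For $m\ge2$ we set $\langle E_m\rangle=-\phi_m'$ and solve, in this order,

$$
\phi_m-\phi_m''=\varepsilon\,\mathcal CE_{m-1}+\langle\rho(q_m)\rangle,\qquad \tilde E_m=-\mathcal Q\,\partial_t^{-1}\tilde j\big(q_m+\Lambda\langle E_m\rangle\big). \tag{3.5}
$$

On $[Y,\infty)$, the operator $1-\partial_x^2$ has the right inverse

$$
\mathcal HS=\frac12\int_Y^\infty e^{-|x-y|}S(y)\,dy .
$$

By (2.9), $|S|\le\sigma$ implies that $\mathcal HS$ and its first two derivatives are $\lesssim\sigma$. Differentiating the equation shows that $\mathcal H$ preserves $\mathcal O^m$. We use $\mathcal H$ for $m\ge3$, and we specify $\phi_2$ in the next subsection. By Proposition 2.4, $E_m\in\mathcal O^m$ for all $m$.

### 3.2. The force on slow particles

Let

$$
u=\mathcal T^{-1}E_1\in\mathcal O^1,\qquad P(x,v)=\tfrac12\langle u^2\rangle,\qquad \Pi(x)=P(x,0).
$$

The function $\Pi$ is the ponderomotive potential. We will see in (4.1) that the averaged force at zero velocity is $F=\langle E_2\rangle-\Pi'$. Put

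$$
\lambda(x)=x^{-p/3}w(x).
$$

**Proposition 3.3.** *The solution $\phi_2\in\mathcal O^2$ of (3.5) can be chosen so that*

$$
c\,x^{-1/3}\lambda^2\le-F\le C\,x^{-1/3}\lambda^2\qquad(x\ge X_0). \tag{3.6}
$$

*Moreover, $F\sim-3\varepsilon^2|\mathcal E|^2/x$ as $x\to\infty$, and $|F'|\le C_X\,x^{-2/3}\lambda^2$.*

*Proof.* **The mean density at second order.** The Maxwellian part of $f_1$ is $v\mu u$, and $\langle E_1u\rangle=\langle u\,\mathcal Tu\rangle=v\partial_xP$. Averaging (3.2) shows that the Maxwellian part of $\langle q_2\rangle$ is $-v^{-1}\partial_v(v^2\mu P)$. Its density is $-\int\mu P\,dv$.

The other part of $\langle\rho(q_2)\rangle$ is

$$
\varepsilon\int_x^\infty\Big\langle E_1\int v^{-2}\Lambda_gE_1\,dv\Big\rangle dy .
$$

This is negligible in $\mathcal O^2$. Indeed, Lemma 2.3 applies to the leading harmonics of $E_1$, and (2.2) applies to its negligible remainder.

Define $\Sigma=\Pi''-\Pi-\langle\rho(q_2)\rangle-\varepsilon\mathcal CE_1$. Up to a negligible term,

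$$
\Sigma'=\Pi'''+\partial_x\!\int\mu\,(P-\Pi)\,dv+\varepsilon\langle E_1M^{-2}\rangle. \tag{3.7}
$$

**The three contributions.** In (3.7) we may replace $E_1$ by $2\varepsilon\,\mathrm{Re}(\mathcal Ee^{-i\omega t})$. The right-hand side is then $\varepsilon^2$ times a function independent of $\varepsilon$ and $X$. We omit the factor $\varepsilon^2$ while computing it.

Since $\arg\kappa=\pi/6$,

$$
2\,\mathrm{Im}\,\kappa=|\kappa|,\qquad 2\,\mathrm{Re}\,\kappa^2=|\kappa|^2,\qquad |\kappa|^3=\omega^2/x .
$$

By (2.8), differentiating a product $\mathcal E^{(l)}\overline{\mathcal E^{(l')}}$ therefore multiplies it by $-|\kappa|(1+o(1))$.

For the first term, $\Pi=\omega^{-2}|\mathcal E|^2$, so

$$
\Pi'''\sim-|\mathcal E|^2/x .
$$

For the second term, (3.1) with $N=4$ gives, for large $x$,

$$
\hat u_1=\frac i\omega\Big(\mathcal E+\frac{v}{i\omega}\mathcal E'-\frac{v^2}{\omega^2}\mathcal E''\Big)+O(|v|^3|\kappa|^3|\mathcal E|).
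$$

Each $x$-derivative of the error gains a factor $|\kappa|$, because $\partial_x$ commutes with $\mathcal T^{-1}$. Since $P=|\hat u_1|^2$,

$$
\int\mu(P-\Pi)\,dv=\omega^{-4}\big(|\mathcal E'|^2-2\,\mathrm{Re}\,\overline{\mathcal E}\mathcal E''\big)+O(|\kappa|^3|\mathcal E|^2).
$$

The bracket is asymptotic to $2|\kappa|^2|\mathcal E|^2$, and we obtain

$$
\partial_x\!\int\mu(P-\Pi)\,dv\sim-2\omega^{-2}|\mathcal E|^2/x .
$$

For the third term, (2.4) and (2.8) give $\hat M_1^{-2}\sim z^{-3}\hat M_1^1\sim-(1-\omega^{-2})\mathcal E/x$. Its contribution is asymptotic to

$$
-2(1-\omega^{-2})|\mathcal E|^2/x .
$$

The dependence on $\omega$ cancels in the sum. Uniformly in $\varepsilon$ and $X$,

$$
\Sigma'=-(3+o(1))\,\varepsilon^2|\mathcal E|^2/x\qquad(x\to\infty). \tag{3.8}
$$

By (2.8), the right-hand side has size $x^{-1/3}\lambda^2$. One more differentiation gives $|\Sigma''|\lesssim x^{-2/3}\lambda^2$.

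**Choice of $\phi_2$.** For a constant $A>0$, set

$$
F=\mathcal H\Sigma'-A\varepsilon^2e^{-x},\qquad \phi_2=\int_x^\infty F\,dy-\Pi .
$$

Then $F-F''=\Sigma'$. It follows that $\phi_2\in\mathcal O^2$ solves (3.5), and that $\langle E_2\rangle=F+\Pi'$.

By (3.8), there is a fixed $x_0$ such that

$$
-\Sigma'\ge cx^{-1/3}\lambda^2-C\varepsilon^2\mathbf 1_{x\le x_0}.
$$

The kernel of $\mathcal H$ is positive, and $\mathcal H\mathbf 1_{x\le x_0}\lesssim e^{-x}$. A large fixed $A$ therefore gives the lower bound in (3.6). The upper bound follows from (2.9), and the asymptotic formula from dominated convergence. Finally, $F'-\mathcal H\Sigma''$ is a multiple of $\varepsilon^2e^{-x}$, with a coefficient bounded in terms of $X$. This gives the bound on $F'$. ∎

### 3.3. Summation of the series

We use Borel's procedure. Let $\chi$ be a smooth cutoff equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put

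$$
E^a=E_1+E_2+\sum_{m\ge3}\chi(x-x_m)E_m,\qquad f^a=f_0+f_1+f_2+\sum_{m\ge3}\chi(x-x_m)f_m .
$$

Choose $x_m\to\infty$ so fast that the $m$-th terms, with their derivatives up to order $m$, are bounded by $2^{-m}w^{m-1}$ and $2^{-m}w^{m-1}e^{-v^2/4}$ respectively. Define the residuals

$$
R=(\mathcal T+E^a\partial_v)f^a,\qquad R_1=\partial_tE^a+\tilde j(f^a),\qquad R_2=\partial_x\langle E^a\rangle-\langle\rho(f^a)\rangle+1 .
$$

Consider the partial sums up to order $m$, without cutoffs. By (3.2), (3.3) and (3.5), their first residual lies in $\mu\mathcal O^{m+1}$, the second is zero, and the third equals $-\varepsilon\mathcal CE_m\in\mathcal O^{m+1}$. Comparison with these partial sums gives

$$
e^{v^2/4}R,\ R_1,\ R_2\in\mathcal O^3,\qquad e^{v^2/5}|\partial^\alpha R|+|\partial^\alpha R_1|+|\partial^\alpha R_2|=O(W^\infty). \tag{3.9}
$$

Here $O(W^\infty)$ means $O(W^N)$ for every $N$.

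## 4. A priori estimates on the distribution function

We look for $E=E^a+\eta$, with $\eta$ in

$$
\mathcal X=\big\{\eta\in\mathrm{Lip}(\mathbb T\times[X,\infty)):\ |\eta|\le w^{21/10},\ |\nabla\eta|\le w^2\ \text{a.e.}\big\}.
$$

We extend $\eta$ to $x\ge X_0$ by R. T. Seeley's extension operator [16], using only its values on $[X,X+1]$. This linear operator is bounded on Lipschitz functions and on every $C^l$. The bounds on $\eta$ persist up to a constant.

### 4.1. Characteristics

For $|v|\le2$, define the guiding-centre variables

$$
\xi=x-\mathcal T^{-1}u,\qquad V=v-u-\mathcal T^{-1}\tilde S_2,\qquad S_2:=E_2-E_1\partial_vu .
$$

By Lemma 3.1, they differ from $(x,v)$ by functions in $\mathcal O^1$.

At $v=0$ we have $E_1=\partial_tu$ and $\partial_t\partial_vu=-\partial_xu$. Hence $\langle E_1\partial_vu\rangle=\Pi'$ there, so $\langle S_2\rangle|_{v=0}=F$. Along a characteristic $\dot x=v$, $\dot v=E$, we obtain

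$$
\dot\xi=V+\mathcal O^2+\eta\,\partial_v\xi,\qquad \dot V=F(x)+v\,\mathcal O^2+\mathcal O^3+\eta\,\partial_vV. \tag{4.1}
$$

The symbols $\mathcal O^m$ stand here for fixed functions in these classes. By (3.6),

$$
\dot V\le F/2<0\qquad\text{whenever }|V|\le\lambda(\xi). \tag{4.2}
$$

The surface $\Gamma=\{V=0\}$ is a smooth graph over $(t,x)$, on which $|v|\preceq w$. By (4.2), characteristics cross it transversally, and only from above to below.

Take a point $(t,x,v)$ with $x\geq X$. Its *outer branch* is its characteristic followed forwards if the point lies above $\Gamma$, and backwards if it lies below. The branch stops if it reaches $\Gamma$. We write $(t',x',v')$ for the points of the branch. We call the initial point *fast* if $|v|\ge w(x)^{1/5}$, and *slow* otherwise.

**Lemma 4.1.** *(i) The outer branch of a fast point is a graph over $x'\in[x,\infty)$, and*

$$
|v'^2-v^2|\preceq w(x),\qquad \Big|t'-t-\frac{x'-x}v\Big|\preceq(x'-x)\,w(x)^{2/5}. \tag{4.3}
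$$

*(ii) If $|v|\le1$, the outer branch stays in $|v'|\le2$. It never moves more than $\frac14$ to the left of a position already reached. It either ends on $\Gamma$ or tends to $x'=\infty$. For every $L\geq x$,*

$$
\int_{\{x'\le L\}}x'^{-1/3}(\lambda+|V|)\,|dt'|\lesssim L^{2/3}. \tag{4.4}
$$

*Proof.* (i) With $x'$ as the variable, $d(v'^2)/dx'=2E$. The total change of $v'^2$ is therefore $\preceq w(x)$, which is much smaller than $v^2$. The velocity keeps its sign and the branch never meets $\Gamma$. Finally,

$$
|1/v'-1/v|\preceq w(x)/|v|^3\le w(x)^{2/5}.
$$

(ii) If a slow branch becomes fast, it does so at a small speed, and (i) applies from then on. Thus $|v'|\le2$, and (4.1) is valid. We treat $V>0$. The other case is identical after reversing time and the sign of $V$.

By (4.1), $\xi$ increases as long as $V\ge w(\xi)^{3/2}$. If this inequality ever fails, (3.6) and (4.2) show that $V$ reaches zero within a time $\preceq w^{-1/2}$. During that time $\xi$ changes by $\preceq w$, where $w$ is evaluated at the current position. Since $|x'-\xi|$ is small, the claim about motion to the left follows. In particular, the branch stays in $x'>X_0$.

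Next let $\zeta=\min(V/\lambda(\xi),1)$. We have $|\lambda'/\lambda|\lesssim\xi^{-1/3}$. Where $V<\lambda$, the estimates (3.6), (4.1) and (4.2) give

$$
\dot\zeta\le-c\,\xi^{-1/3}\lambda+C\xi^{-1/3}V .
$$

This also holds almost everywhere on the set $V\ge\lambda$, where $\dot\zeta=0$, if we take $C\ge c$. Moreover $|\dot\xi-V|\preceq w^2$, which is much smaller than $\lambda$. For a large fixed $C_1$ we deduce

$$
\frac d{dt'}\big(\zeta-C_1\xi^{2/3}\big)\le-c'\,\xi^{-1/3}(\lambda+V).
$$

The set $\{x'\le L\}$ lies in an initial segment of the branch on which $\xi\le L+1$. Integration gives (4.4). A branch that does not end thus spends only a finite time in each bounded interval, so it tends to infinity. ∎

We have $|v'|\le|V|+Cx'^Cw(x')$. Summing (4.4) over unit intervals gives, for $|v|\le1$ and all $s,N>0$,

$$
\int x'^N\,w(x')^s\,\big(w(x')+|v'|\big)\,|dt'|\preceq w(x)^s. \tag{4.5}
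$$

### 4.2. Estimates on the correction

Define $r=r[\eta]$ as the oriented integral along the outer branch, from the given point to its end:

$$
r(t,x,v)=\int(R+\eta\,\partial_vf^a)\,dt'. \tag{4.6}
$$

It vanishes on $\Gamma$. On both sides of $\Gamma$, its derivative along characteristics is $-R-\eta\,\partial_vf^a$. Therefore $f=f^a+r$ is constant along every characteristic of $E^a+\eta$.

**Proposition 4.2.** *Let $\eta\in\mathcal X$ and $s\ge\frac{21}{10}$. Assume that $|\eta|\lesssim w^s$ and $|\nabla\eta|\lesssim w^{s-1/10}$. Then*

$$
|r|\preceq w^{s-1/10}e^{-v^2/8},\qquad \int(1+|v|)\,|r-\Lambda\eta|\,dv\preceq w^{s+1/10}. \tag{4.7}
$$

*For $s=\frac{21}{10}$ the constants are uniform over $\mathcal X$. For larger $s$ they may depend on $\eta$, $\varepsilon$ and $X$. The function $r$ is jointly continuous in $(t,x,v,\eta)$, where $\mathcal X$ carries the topology of uniform convergence.*

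*Proof.* By (3.9), $|R|\preceq w^{s+9/10}e^{-v^2/5}$. By (2.2), $|\Lambda\eta|\preceq w^se^{-v^2/8}$.

**Slow points.** We have $|\partial_vf^a|\preceq|v|+w$ for $|v|\leq2$, so (4.5) gives $|r|\preceq w^{s-1/10}$. The slow velocities form an interval of length $2w^{1/5}$. Their contribution to the integral in (4.7) is thus $\preceq w^{s+1/10}$.

**Fast points.** Write $dt'=dx'/v'$ in (4.6). By (4.3), the Gaussian factors at $v'$ and at $v$ are comparable, and we omit them.

The term $R$ contributes $\preceq w^{s+7/10}$. The term $\eta\,\partial_v(f^a-f_0)$ contributes $\preceq w^{s+4/5}$. What remains is the integral of $\eta\,v'^{-1}\partial_vf_0\,dx'$ along the branch. The same integral along the straight line is $\Lambda\eta$. By (4.3) and the Lipschitz bound on $\eta$, the two differ by $\preceq w^{s-1/10+2/5}$. This proves (4.7).

**Continuity.** If the branch ends on $\Gamma$, we use transversality and continuous dependence for Lipschitz differential equations. If it tends to infinity, we follow it up to a fixed time at which $x'$ is large. The integral up to that time is continuous in the data. The rest is the value of $r$ at the point reached, which is uniformly small by (4.7). ∎

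## 5. Construction of solutions: proof of Theorem 1.1

**Step 1: the fixed point.** The set $\mathcal X$ is convex. By the Arzelà–Ascoli theorem, it is compact for the norm $\sup|\eta|/w^2$.

Given $\eta\in\mathcal X$, let $q=r[\eta]-\Lambda\eta$. Using $\mathcal H$ and $\mathcal Q$ on $[X,\infty)$, define $\eta^\sharp$ by

$$
\begin{aligned}
\phi&=\mathcal H\big(\varepsilon\,\mathcal C\eta+\langle\rho(q)\rangle-R_2\big),\qquad \langle\eta^\sharp\rangle=-\phi',\\
\tilde\eta^\sharp&=-\mathcal Q\,\partial_t^{-1}\Big(R_1+\tilde j\big(q+\Lambda\langle\eta^\sharp\rangle\big)\Big).
\end{aligned} \tag{5.1}
$$

Put $r^\sharp=q+\Lambda\eta^\sharp$. The function $f^a+r$ is a weak solution of the Vlasov equation, so $\partial_t\rho(r^\sharp)+\partial_xj(r^\sharp)=-\rho(R)$. Together with (5.1), this gives

$$
\partial_t\eta^\sharp=-R_1-\tilde j(r^\sharp),\qquad \partial_x\eta^\sharp=-\phi''+\tilde\rho(r^\sharp)+\partial_t^{-1}\big(\tilde\rho(R)-\partial_xR_1\big). \tag{5.2}
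$$

Hence $\eta^\sharp$ is $C^1$. Under the assumptions of Proposition 4.2, we combine (3.9), (4.7), Proposition 2.4 and (5.2) to obtain

$$
|\eta^\sharp|\preceq w^{s+1/10},\qquad |\nabla\eta^\sharp|\preceq w^{s}. \tag{5.3}
$$

For $s=\frac{21}{10}$ and small $\varepsilon_0$, this shows that $\eta^\sharp\in\mathcal X$.

If $\eta_n\to\eta$ in $\mathcal X$, then $\rho(q_n)$ and $j(q_n)$ converge locally uniformly, by Proposition 4.2. By (4.7), they also converge in the norm $\sup|\cdot|/w^2$. The map $\eta\mapsto\eta^\sharp$ is therefore continuous, and Schauder's theorem gives a fixed point.

At the fixed point $r^\sharp=r$. By (3.3), (5.1) and (5.2), the pair $f=f^a+r$, $E=E^a+\eta$ satisfies (2.3). It thus solves (1.1), with $E$ of class $C^1$ and $f$ continuous.

**Step 2: positivity and asymptotics.** If the outer branch of a point tends to infinity, then $f$ equals the limit of $f_0$ along it. This limit is nonnegative because $\varepsilon|a|\le1$. If the branch ends on $\Gamma$, then $f$ equals a value of $f^a$ on $\Gamma$, which is close to $\mu(0)$. So $f\ge0$.

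The first bound in (1.3) follows from the definition of $f^a$ and from (4.7). The second follows from (3.4) and $|E-E_1|\preceq w^2$. Formula (1.4) is then a consequence of (2.8). Finally,

$$
\langle E\rangle=\Pi'+F+O(w^{21/10})\sim\Pi'\sim-\varepsilon^2\omega^{-2}|\kappa||\mathcal E|^2,\qquad \langle E^2\rangle\sim2\varepsilon^2|\mathcal E|^2,
$$

which gives (1.5).

**Step 3: decay of the correction.** From now on, constants may depend on the solution. At the fixed point, (5.3) shows that if the assumptions of Proposition 4.2 hold for $s$, they also hold for $s+\frac1{20}$. Thus $\eta$ and $\nabla\eta$ are $O(W^\infty)$.

**Step 4: smoothness.** Suppose that $\eta\in C^l$, $l\ge1$, with all derivatives up to order $l$ of size $O(W^\infty)$. Its extension has the same properties. We claim that $r\in C^l$, with derivatives of size $O(W^\infty)e^{-v^2/8}$.

For $|v|\ge\frac12$ we use $x'$ as the variable. The variational equations give

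$$
\Big|\frac{d\,\delta t'}{dx'}\Big|\lesssim|\delta v'|,\qquad \Big|\frac{d\,\delta v'}{dx'}\Big|\lesssim x'^CW(x')\,(|\delta t'|+|\delta v'|).
$$

The first derivatives of the branch therefore grow at most polynomially in $x'$. By variation of constants, so do its derivatives up to order $l$. The claim follows in this region by differentiating (4.6).

For $|v|\le1$ we linearize (4.1) in the coordinates $(\xi,V)$. By Proposition 3.3,

$$
|\partial_\xi\dot\xi|+|\partial_V\dot V|\preceq w^2,\qquad |\partial_V\dot\xi|\lesssim1,\qquad |\partial_\xi\dot V|\lesssim\xi^{-2/3}\lambda^2+\xi^Cw^2(|V|+w).
$$

For a solution of the variational equation, put $\mathcal N=|\delta V|+\xi^{-1/3}\lambda(\xi)|\delta\xi|$. These bounds give

$$
|\dot{\mathcal N}|\lesssim\xi^{-1/3}(\lambda+|V|)\,\mathcal N .
$$

Consider a portion of a branch contained in $x'\le L$. By (4.4), the linearized flow between any two of its times is bounded by $e^{CL^{2/3}}$. The same bound holds for its duration, and, by (3.6), for $1/|\dot V|$ at an endpoint on $\Gamma$. Variation of constants and the implicit function theorem then bound the derivatives of the flow and of the hitting time, up to order $l$, by $e^{C_lL^{2/3}}$.

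Insert into (4.6) a smooth partition of unity in $x'$, subordinate to the intervals $(n-1,n+1)$. This writes $r=\sum_{n\ge x-2}r_n$. If the branch passes $x'=n+2$, then neither it nor the nearby branches return to the support of the $n$-th cutoff. In that case the integral defining $r_n$ can be stopped at a fixed time. Otherwise the branch ends transversally on $\Gamma$. In both cases $r_n$ is $C^l$ near the given point, and by (3.9)

$$
|\partial^\alpha r_n|\le C_N\,e^{C_ln^{2/3}}W(n)^N\qquad\text{for }|\alpha|\le l\text{ and every }N .
$$

Summation proves the claim.

At the fixed point, $-\phi''=\langle\rho(r)\rangle-R_2$. Hence (5.2) expresses $\nabla\eta$ through moments of $r$ and the residuals. It follows that $\eta\in C^{l+1}$, with derivatives of size $O(W^\infty)$. By induction $\eta$ and $r$ are smooth, and so are $E$ and $f$. This proves Theorem 1.1. ∎
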